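\documentclass[letterpaper]{jpconf}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bfseries Constrained dynamics and hyperbolicity of massive spin 2-spin 0 gravities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive gravity has six degrees of freedom when the Hessian of its mass term with respect to the lapse and shift is invertible. The same determinant, taken for all slicings, gives the characteristics. Here it is used to decide which theories with six degrees of freedom have real characteristics near flat space. In the 2-parameter Ogievetsky-Polubarinov family exactly four do. Two of these have a tachyon. The other two, the Freund-Maheshwari-Schonberg theory and its image under exchange of the metrics, have a well-posed Cauchy problem. Every other member with six degrees of freedom is ill-posed on exact solutions that start arbitrarily near the flat metric. For an arbitrary analytic Lorentz-invariant mass term, explicit inequalities on finitely many couplings are sufficient for real characteristics and, outside a set of measure zero, necessary. Real characteristics are possible for every finite spin 0 mass.
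\end{abstract}

\section{Massive Gravity and the Cauchy Problem: Historical Sketch}

In 1965 Ogievetsky and Polubarinov (OP) constructed a family of nonlinear massive gravities labelled by two numbers $(n,l)$ \cite{OP}. Its best known member is the theory of Freund, Maheshwari and Schonberg (FMS) \cite{FMS}, whose equations imply the harmonic condition and are known to be hyperbolic \cite{Logunov}. Boulware and Deser found that such theories generically carry a sixth mode of negative energy \cite{BD}. Interest in spin 2-spin 0 theories nevertheless continued \cite{Visser,BG}. Pitts \cite{Pitts} applied the Dirac-Bergmann method to the OP family and reduced the counting of constraints to one $4\times4$ determinant. He evaluated it exactly for $n=\pm1$, and in the weak field limit for other $n$.

Much has been learned since. The potentials of de Rham, Gabadadze and Tolley (dRGT) make the determinant vanish identically and have five degrees of freedom \cite{dRGT,HR}. Two of them belong to the OP family, and one had been recognized by Maheshwari in 1972 \cite{Maheshwari,PittsIII}. Degeneracy of the Hessian has been studied for general potentials, in both ADM and Stueckelberg variables \cite{CNP,deRham}. For dRGT gravity there are detailed studies of the characteristics and the Cauchy problem \cite{DW,DSWZ,KW,dRKTW}. For theories with six modes, the ghost has been exhibited on nontrivial backgrounds \cite{Creminelli}. Mukohyama and Volkov \cite{MV} examined the OP theories on isotropic backgrounds. They found the sixth mode harmless on de Sitter space for an open set of $(n,l)$, and suggested that the instability of flat space affects only long waves.

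To my knowledge it has remained undecided which theories with six modes have real characteristics on general weak backgrounds. Negative energy does not settle this question, as FMS shows. Neither does linearization about flat space, where all characteristics lie on the null cone. I answer it for the whole OP family (Theorem 1) and for almost every mass term (Theorem 2). Theorem 3 shows that the complex characteristics produce growth of perturbations that satisfy all the constraints.

Several tools are borrowed. The analogy with elastic media and maps is familiar \cite{Dubovsky,BS,Wong}, and the second variation formula comes from nonlinear elasticity \cite{Ogden}. The behavior of colliding modes of opposite sign is Krein's \cite{GLR}. The link between complex characteristics and ill-posedness is due to Lax and Mizohata \cite{Lax,Mizohata}.

\section{Ogievetsky-Polubarinov and General Mass Terms}

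I set $16\pi G=1$, take $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1,1)$ and work in vacuum. For $g$ near $\eta$ let $E=(\eta^{-1}g)^{1/2}$ and $Z=\log E$, with eigenvalues $\lambda_a$ and $z_a$. The Lagrangian density is
\[
\mathcal L=\sqrt{-g}\,R-W,\qquad W=\Psi(e_1,e_2,e_3,e_4).
\]
Here $e_j$ are the elementary symmetric polynomials of $E-1$, and $\Psi$ is any function analytic near the origin. Its derivatives are written $\Psi_j$ and $\Psi_{ij}$. Flat space is a solution if $\Psi_1(0)=0$, and the spin 2 mass is given by $m^2=-\Psi_2(0)/2$, which I assume positive. Put
\[
\chi=\Psi_{11}(0)/m^2,\qquad \kappa=\chi-1 .
\]
With $g=\eta+\gamma$, the quadratic part of $W$ is $\frac14m^2[\gamma_{\mu\nu}\gamma^{\mu\nu}-(1-\frac12\chi)(\gamma^\mu_\mu)^2]$. The squared spin 0 mass is therefore $m^2(3-2\chi)/\chi$. The Fierz-Pauli case is $\chi=0$, and a finite non-tachyonic spin 0 mass requires $0<\chi\le\frac32$.

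In the parametrization of \cite{Pitts}, with $n\ne0$, the OP mass terms are
\begin{equation}\label{OP}
W=\frac{m^2}{2n^2}(\det E)^{ln}\,\mathrm{tr}\,E^{-2n}-\frac{m^2(2l-1)}{n}\det E .
\end{equation}
It is convenient to trade $l$ for $\delta=2l-1-1/n$. Then
\[
\chi=\tfrac12\left(3+\delta^2-n^{-2}\right).
\]
The weak field determinant of \cite{Pitts} equals $2n\chi$, so it does vanish when the spin 0 mass is infinite. FMS is $(n,l)=(1,1)$. The dRGT members are $(\frac12,2)$ and $(-\frac12,0)$, that is, $n^2=\frac14$ and $\delta=1$. Exchanging the two metrics reverses $n$ at fixed $\delta$.

\section{Constrained Dynamics and Characteristics}

Regard $W$ as a function of a coframe $F$, with $g=F^T\eta F$. For a covector $k$ define a quadratic form in a vector $v$, and its determinant, by
\[
\mathcal A(k)[v]=\frac{d^2}{d\tau^2}\Big|_{\tau=0}W(E+\tau\,v\otimes k),\qquad P(k)=\det\mathcal A(k).
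\]
The polynomial $P$ is homogeneous of degree 8, and it plays two roles.

First, the Hamiltonian density is $N\mathcal H_0+\beta^i\mathcal H_i+W$. The momenta of $N^\mu=(N,\beta^i)$ vanish, and preserving these primary constraints gives $\mathcal H_\mu+\partial W/\partial N^\mu\approx0$. If $\partial^2W/\partial N^\mu\partial N^\nu$ is invertible, all eight constraints are second class and six degrees of freedom remain \cite{Pitts}. Now $F^A_0=N\nu^A+\beta^iF^A_i$, where $\nu^A$ is the unit normal to the $F^A_i$. Changing $N^\mu$ at fixed $F^A_i$ thus adds $v\otimes dt$ to $F$, with $v$ linear in the change. So the Hessian is $\mathcal A(dt)$ in the basis $(\nu,F_i)$.

Second, introduce clock fields $X^A$ \cite{AGS}, so that the mass term becomes $\det(\partial X)\,W(F(\partial X)^{-1})$. For $\partial X=1+\tau\,\xi\otimes k$ it equals
\[
(1+c\tau)\,W\Big(E-\frac{\tau}{1+c\tau}\,E\xi\otimes k\Big),\qquad c=k_\mu\xi^\mu .
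\]
Its second derivative at $\tau=0$ is $\mathcal A(k)[E\xi]$, which is therefore the principal symbol of the clock equations. Those equations contain only first derivatives of $g$, and Einstein's equations contain only first derivatives of $X$. In a wave gauge the principal symbol is consequently block diagonal, with determinant proportional to $(g^{\mu\nu}k_\mu k_\nu)^{10}P(k)$.

I call a theory \emph{hyperbolic} if, for every $g$ in some neighborhood of $\eta$ with $P(dt)\neq0$ and every real spatial wave vector, all roots $k_0$ of $P$ are real. This is the weakest notion of hyperbolicity. It will be applied only when $P$ does not vanish identically.

To compute $\mathcal A$, start in Euclidean signature with $E$ diagonal, and write $W_a$, $W_{ab}$ for derivatives with respect to the $\lambda_a$. The second variation of an isotropic function \cite{Ogden} gives
\[
\mathcal A[v]=\sum_{a<b}\mu(z_a,z_b)(k_av_b-k_bv_a)^2+\sum_{a,b}M(z_a,z_b)\,k_av_a\,k_bv_b ,
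\]
where $M(z_a,z_a)=W_{aa}$ and, for $a\ne b$,
\begin{equation}\label{kernels}
\mu(z_a,z_b)=\frac{\lambda_aW_a-\lambda_bW_b}{\lambda_a^2-\lambda_b^2},\qquad
M(z_a,z_b)=W_{ab}+\frac{W_a-W_b}{\lambda_a-\lambda_b}.
\end{equation}
One has $\partial e_j/\partial\lambda_a=T_j(\lambda_a)$ with $T_j(\lambda)=\sum_{i<j}(1-\lambda)^ie_{j-1-i}$. Hence $W_a=\sum_j\Psi_jT_j(\lambda_a)$. Since $e_j$ is affine in each eigenvalue, the terms containing $\Psi_j$ cancel in $M$, leaving
\begin{equation}\label{MPsi}
M(z,w)=\sum_{i,j}\Psi_{ij}\,T_i(e^z)\,T_j(e^w).
\end{equation}
Thus $\mu=\sum\mu_{ij}z^iw^j$ and $M=\sum M_{ij}z^iw^j$ are symmetric analytic kernels, with coefficients analytic in the invariants of $Z$. Any other such kernels with the values (\ref{kernels}) serve equally well. By analytic continuation,
\begin{equation}\label{cov}
\mathcal A[v]=\sum_{i,j}\mu_{ij}\big[(k\cdot Z^ik)(v\cdot Z^jv)-(k\cdot Z^iv)(k\cdot Z^jv)\big]+\sum_{i,j}M_{ij}(k\cdot Z^iv)(k\cdot Z^jv)
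\end{equation}
holds in Lorentzian signature, whether or not $Z$ is diagonalizable. The dot denotes $\eta$. The first sum is unchanged when a multiple of $k$ is added to $v$.

Multiplying $k$ and $v$ by a matrix $\psi(Z)$ divides both kernels by $\psi(z)^2\psi(w)^2$. I use this freedom, and a positive overall factor, to arrange $\mu(z,0)=1$. From now on $k$, $v$ and the kernels are so normalized. At flat space
\[
\mu=1+b\,zw+\dots,\qquad M_{00}=\chi,\qquad P=\chi\,(k\cdot k)^4,
\]
which defines $b$. In limiting formulas $M_{ij}$ denotes the flat space value.

\section{Weak Strains and a Cubic Equation}

Suppose $\chi\ne0$. To split the fourfold root of $P$, take
\begin{equation}\label{family}
Z=\epsilon\,\mathrm{diag}(0,1,-1,2),\quad k_3=0,\quad x_1+x_2=1,\quad x_1-x_2=\epsilon q,\quad x_0=\epsilon^2\Gamma-1,
\end{equation}
where $x_a=\eta^{aa}k_a^2$. The real number $q$ fixes the direction of propagation and $\Gamma$ measures the frequency. A nonreal $\Gamma$ gives a nonreal $k_0$.

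The component $v^3$ decouples, with $\mathcal A_{33}=\epsilon^2(\Gamma+O(\epsilon))$. Write the other components as $v^a=k^af(z_a)$ with $f=f_0+f_1z+f_2z^2$. The moments $\epsilon^{-2}\sum_ax_az_a^j$ tend to $\Gamma,q,1,0,0,\dots$ for $j=0,1,2,\dots$. So $\epsilon^{-2}\,k\cdot Z^jv$ tends to $L_j$, where
\[
L_0=\Gamma f_0+qf_1+f_2,\qquad L_1=qf_0+f_1,\qquad L_2=f_0,
\]
and $L_j=0$ for $j>2$. In the first sum of (\ref{cov}) one may set $f_0=0$. Divided by $\epsilon^4$, that sum then tends to $(\Gamma-b)f_1^2-(qf_1+f_2)^2$. Hence $\epsilon^{-4}\mathcal A$ tends to
\begin{equation}\label{Q}
Q=K+(\Gamma-b)(L_1-qL_2)^2,\qquad K=\sum_{i,j\le2}M_{ij}L_iL_j-(L_0-\Gamma L_2)^2 .
\end{equation}

Let $K_{ij}$ be the matrix of $K$, so that $K_{00}=\kappa$, and define
\[
D=\kappa M_{11}-M_{01}^2,\qquad r(\Gamma)=\kappa K_{12}-K_{01}K_{02},\qquad B(\Gamma)=-\det K .
\]
The function $r$ is linear with slope $-M_{01}$. The function $B$ is quadratic with leading coefficient $\Delta=\chi M_{11}-M_{01}^2$, and
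\[
\kappa\Delta=M_{01}^2+\chi D .
\]
The determinant of $Q$ is
\begin{equation}\label{C}
C(\Gamma,q)=(\Gamma-b)\big(Dq^2+2rq+\kappa K_{22}-K_{02}^2\big)-B ,
\end{equation}
a cubic in $\Gamma$ with leading coefficient $-\chi$. The convergence is locally uniform for complex $\Gamma$. By Hurwitz's theorem, \emph{if $C$ has a nonreal root for some real $q$, then the theory is not hyperbolic.}

Jacobi's identity reads $D(\kappa K_{22}-K_{02}^2)-r^2=-\kappa B$. For $D\ne0$ it turns $C=0$ into
\begin{equation}\label{V}
(Dq+r)^2=V(\Gamma),\qquad V=\frac{[D+\kappa(\Gamma-b)]\,B(\Gamma)}{\Gamma-b}.
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\chi D\neq0$, and suppose that all roots of $C$ are real for every real $q$.
(i) If $\chi D<0$, then $B=c\,(\Gamma-b)[D+\kappa(\Gamma-b)]$ with a constant $c\ge0$.
(ii) If $\chi D>0$, then the zeros of $B$ are real, and $V$ is not positive throughout any interval joining two of its zeros.}

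\medskip\noindent\emph{Proof.} For $\mathrm{Im}\,\Gamma>0$ neither solution $q$ of (\ref{V}) is real. The number of solutions with $\mathrm{Im}\,q>0$ is therefore constant on that half plane. For large $\Gamma$ the ratios $q/\Gamma$ tend to $(M_{01}\pm\sqrt{\kappa\Delta})/D$. These limits are real, since otherwise $C$ would have nonreal roots at large real $q$. Their product is $-\chi/D$.

If $\chi D<0$, both solutions lie in the same half plane. At a real point with $V<0$ they would be complex conjugates, and would lie in opposite half planes at nearby points. So $V\ge0$ on the real axis. It can have no simple pole or simple real zero, and this gives (i).

If $\chi D>0$, the solutions lie in opposite half planes. Their difference, suitably ordered, is holomorphic with positive imaginary part, and its square is $4V/D^2$. So $V$ has no nonreal zero. On a real interval where $V>0$ the difference is real and increasing, and it cannot vanish at both ends. $\Box$

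\medskip The Fierz-Pauli case needs a different background.

\medskip\noindent\textbf{Lemma 2.} \emph{If $\chi=0$ and $M_{01}\ne0$, then $P(dt)$ does not vanish identically, and the theory is not hyperbolic.}

\medskip\noindent\emph{Proof.} Take $Z=\epsilon\,\mathrm{diag}(3,-1,-1,-1)$. All invariants of $Z$ are $O(\epsilon^2)$, so the second sum in (\ref{cov}) is $2M_{01}(k\cdot v)(k\cdot Zv)+O(\epsilon^2)$. The first sum annihilates $k$, and equals $(k\cdot k)(v\cdot v)+O(\epsilon)$ on the orthogonal complement of $k$. Thus
\[
P=2M_{01}(k\cdot k)^3(k\cdot Zk)+O(\epsilon^2),\qquad k\cdot Zk=-\epsilon\,(3k_0^2+k_ik_i).
\]
So $P(dt)\neq0$, and two roots $k_0$ are nonreal. $\Box$

\section{Hyperbolicity of OP Massive Gravities}

\noindent\textbf{Theorem 1.} \emph{Every OP theory except the two dRGT members has six degrees of freedom for generic fields near $\eta$. Among these theories, the hyperbolic ones are exactly}
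\[
(n,l)=(1,1),\quad(-1,0),\quad(1,2),\quad(-1,1).
\]
\emph{The first two have equal spin 0 and spin 2 masses, and the last two have a tachyon. In every other case there are diagonal metrics arbitrarily near $\eta$ with $P(dt)\ne0$ and complex characteristics.}

\medskip\noindent\emph{Proof.} Insert (\ref{OP}) in (\ref{kernels}). The term proportional to $\det E$ drops out. After removing the common factor $m^2(\det E)^{ln}e^{-(n+1)(z+w)}$, one finds, with $d=z-w$ and $\sigma=\kappa+\delta$,
\begin{equation}\label{OPk}
\mu=\frac{\sinh nd}{n\sinh d},\qquad
M=\frac\sigma4\,(\mathrm{tr}\,E^{-2n})\,e^{n(z+w)}-(1+\delta)\cosh nd+\frac{\sinh nd}{n}\coth\frac d2 .
\end{equation}
Together with (\ref{cov}), these kernels give the Hessian exactly for all $n$ and $l$. For $n=\pm1$ they reproduce the two determinants in \cite{Pitts}.

\emph{The four hyperbolic theories.} For $n=\pm1$,
\[
\mathcal A[v]=(k\cdot k)(v\cdot v)+\frac\sigma4\,(\mathrm{tr}\,E^{-2n})(k\cdot E^nv)^2-\delta\,(k\cdot Ev)(k\cdot E^{-1}v).
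\]
If $\delta=0$, then $\sigma=0$ and $P=(k\cdot k)^4$. If $\delta=2$, then $\sigma=4$ and
\[
P=(k\cdot k)^2\,(k\cdot E^{2n}k)\,\big[(\mathrm{tr}\,E^{-2n})\,k\cdot k-k\cdot E^{-2n}k\big].
\]
Each factor is a Lorentzian quadratic form close to a multiple of $\eta$, so all roots are real. These are the four listed theories, with $\chi=1$ for $\delta=0$ and $\chi=3$ for $\delta=2$.

\emph{The case $\chi=0$.} Here $M_{01}=n\sigma$ and $\sigma=\delta-1$. Lemma 2 applies unless $\delta=1$. In that case $n^2=\frac14$, and $M$ and $P$ vanish identically. These are the dRGT members.

\emph{The cubic for $\chi\ne0$.} Put
\[
b=\frac{1-n^2}{3},\qquad \omega=\frac{4n^2-1}{3}=n^2-b,\qquad y=\Gamma+b .
\]
At flat space (\ref{OPk}) gives $\mu=1-\frac12bd^2+O(d^4)$ and
\[
M=\sigma e^{n(z+w)}+1-\delta+\frac{b-n^2\delta}{2}\,d^2+\Big[\frac{b(9n^2-1)}{120}-\frac{n^4\delta}{24}\Big]d^4+O(d^6).
\]
Dividing by $\mu(z,0)\mu(0,w)$ makes $\mu_{11}=b$, in agreement with the earlier notation. It also replaces $L_0$ by $L_0+\frac12bL_2$ in $\sum M_{ij}L_iL_j$.

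Now use $L_0+nL_1+\frac12(b+n^2)L_2$ in place of $L_0$ as the first variable. This leaves $D$, $r$, $B$ and $C$ unchanged, and the matrix of $K$ becomes
\[
\begin{pmatrix}\kappa&n\delta&y\\ n\delta&-b&-ny\\ y&-ny&-y^2-\omega(y-\frac25b)\end{pmatrix}.
\]
Therefore
\[
D=-b\kappa-n^2\delta^2,\quad r=-n\sigma y,\quad B=\Delta y^2+D\omega\big(y-\tfrac25b\big),\quad \Delta=\chi\omega-n^2(\delta-1)^2 .
\]
Using $2n^2\kappa=n^2\delta^2-3b$, one verifies the two identities
\begin{equation}\label{ids}
3D+(5n^2+1)\chi=6\omega,\qquad D\omega+b\Delta=-(n^2\delta-b)^2 .
\end{equation}
Assume that $C$ has only real roots for all real $q$. There are three cases.

\emph{Case $\chi D>0$.} The first identity gives $D\omega>0$. By the second, the discriminant of $B$ is
\[
D\omega\big(D\omega+\tfrac85b\Delta\big)=-\tfrac15D\omega\,\big[3D\omega+8(n^2\delta-b)^2\big]<0 .
\]
This contradicts Lemma 1(ii).

\emph{Case $\chi D<0$.} Since $\Gamma-b=y-2b$, comparing coefficients in Lemma 1(i) gives
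\[
\Delta=c\kappa,\qquad D\omega=c(D-4b\kappa),\qquad bD\omega=5bc(D-2b\kappa).
\]
If $c=0$, then $\omega=\Delta=0$, so $n^2=\frac14$, $\delta=1$ and $\chi=0$, which is excluded. So $c>0$.

Suppose $b\ne0$. The last two equations give $b\kappa=\frac23D$ and $\omega=-\frac53c<0$. The formula for $D$ then gives $\frac53D=-n^2\delta^2$, so $D<0$ and $D\omega>0$. But $b\Delta=cb\kappa=-\frac25D\omega$, so the second identity in (\ref{ids}) requires $D\omega\le0$, a contradiction.

Hence $b=0$, so that $n=\pm1$ and $\omega=c=1$. The equation $\Delta=\kappa$ becomes $(\delta-1)^2=1$. Since $D=-\delta^2\ne0$, it follows that $\delta=2$.

\emph{Case $D=0$.} Now $\chi\omega>0$ by (\ref{ids}), and $b\kappa=-n^2\delta^2$. If $\delta=0$, the relation $2n^2\kappa=-3b$ forces $b=0$, so $n=\pm1$.

Suppose $\delta\ne0$, so that $b\kappa<0$. If $\sigma=0$, then $\kappa=-\delta$ and $b=n^2\delta$, and $2n^2\kappa=n^2\delta^2-3b$ gives $\delta=1$ and $\chi=0$. Thus $\sigma\ne0$. By (\ref{C}), the equation $C=0$ reads
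\[
-2n\sigma q=\chi y+\kappa\omega-\frac{2b\kappa\omega}{5y}+\frac{\Delta y}{y-2b}.
\]
Let $y$ run up the positive imaginary axis. Near zero the imaginary part of the right side has the sign of $b\kappa\omega$, which is opposite to that of $\chi$. Near infinity it has the sign of $\chi$. It vanishes in between, giving a real $q$ with a nonreal root. This is again a contradiction.

Only $n=\pm1$ with $\delta=0$ or $\delta=2$ survives. In all other cases with $\chi\neq0$, the metrics (\ref{family}) have complex characteristics for small $\epsilon$. $\Box$

\section{Hyperbolicity for General Mass Terms}

Theorem 1 might suggest that hyperbolicity is always a matter of fine tuning. It is not. Consider the 13 couplings $\Psi_2<0$, $\Psi_3$, $\Psi_4$ and $\Psi_{ij}$ at flat space. The first three determine $\mu$, and hence $b$. At flat space $T_j=(1-e^z)^{j-1}$. So by (\ref{MPsi}), for fixed $\mu$, the matrix $(\Psi_{ij})$ and the matrix $(M_{ij})_{0\le i,j\le3}$ are related by an invertible linear map. The latter is therefore an arbitrary symmetric matrix.

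Let $\varsigma$ be the sign of $\chi\kappa$, and consider the open condition
\begin{equation}\label{crit}
\kappa\ne0,\quad\chi D>0,\quad\text{and}\quad \kappa B(\Gamma_*)<0\ \text{ for some $\Gamma_*$ with }\ \varsigma\Gamma_*>\max(0,\varsigma b).
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{(a) If (\ref{crit}) holds, the theory is hyperbolic, whatever the higher derivatives of $\Psi$ may be.
(b) Outside a set of measure zero in the space of the 13 couplings, if (\ref{crit}) fails, then there are diagonal metrics arbitrarily near $\eta$ with complex characteristics.
(c) Condition (\ref{crit}) can be met for every $\chi\ne0,1$.}

\medskip\noindent Since FMS has $\chi=1$, hyperbolic theories exist for every finite spin 0 mass.

\medskip\noindent\emph{Proof of (a).} The point is to control all small $Z$ and all directions uniformly. After the normalization, $dt$ has become a nearby timelike covector. Any 2-plane through it has a null basis $\bar k,\ell$, with $\bar k\cdot\ell=1$ and uniformly bounded components. It suffices to find four real zeros of $P$ near $\bar k$, since the same argument then supplies four near $\ell$.

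Write
\[
Z\bar k=z_*\bar k+\tau q\,\ell+\sqrt\tau\,s,\qquad p=s\cdot s,\qquad |q|+p=1,
\]
where $s$ lies in the spacelike plane orthogonal to $\bar k$ and $\ell$. I may assume $\tau>0$. Such configurations are dense, and reality of the roots passes to limits because $P(dt)\ne0$. Re-expanding the kernels about $z_*$ replaces $Z$ by $Z-z_*$ and changes their coefficients by $O(\|Z\|)$. So I may also take $z_*=0$.

Set
\[
k=\bar k+\tfrac12\tau\Gamma\ell,\qquad v=\tau^{-1}v_k\,k+\tau^{-1/2}u+v_\ell\,\ell,
\]
with $u$ in the same spacelike plane as $s$. Then $k\cdot k=\tau\Gamma$ and $Zk=\sqrt\tau\,s+O(\tau)$. As $Z\to0$, the quantities $k\cdot Z^jv$ tend to
\[
L_0=v_\ell+\Gamma v_k,\qquad L_1=s\cdot u+qv_k,\qquad L_2=pv_k,
\]
and to zero for $j>2$. In the first sum of (\ref{cov}) put $v_k=0$. There $k\cdot Z^ik=O(\tau)$ and $v\cdot Z^jv=O(\|Z\|^j/\tau)$. Consequently $\mathcal A$ tends to
\[
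\tilde Q=\Gamma\,u\cdot u-b\,(s\cdot u)^2-v_\ell^2+\sum_{i,j\le2}M_{ij}L_iL_j ,
\]
uniformly for bounded $\Gamma$ and for $(q,s)$ in the compact set $|q|+p=1$.

I next find the signature of $\tilde Q$ at three values of $\Gamma$. For large $|\Gamma|$, use the variables $|\Gamma|^{1/2}u$, $v_\ell$ and $L_0$. The signs are then seen to be those of $(\Gamma,\Gamma,-1,\chi)$, uniformly in $(q,s)$.

There is also an intermediate value at which the signs are those of $(\kappa,\varsigma,\varsigma,\varsigma)$. If $p>0$, let $u_\perp$ be the component of $u$ orthogonal to $s$. Then
\[
\tilde Q=Q(\Gamma/p,\,q/p)+\Gamma u_\perp^2 .
\]
Completing squares in (\ref{Q}) gives
\begin{equation}\label{squares}
Q=\kappa Y_0^2+\frac D\kappa\,Y_1^2-\frac BD\,L_2^2+(\Gamma-b)(L_1-qL_2)^2,
\end{equation}
where $Y_0=L_0+(K_{01}L_1+K_{02}L_2)/\kappa$ and $Y_1=L_1+rL_2/D$. At $\Gamma_*$ the last three coefficients all have the sign $\varsigma$. So $\Gamma=p\Gamma_*$ is the required value. If $p=0$, the $(v_\ell,v_k)$ block at $\Gamma=0$ has the signs of $(\kappa,D/\kappa)$, and any small $\Gamma$ of sign $\varsigma$ will do.

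The number of positive eigenvalues is therefore as follows.
\begin{center}
\begin{tabular}{lccc}
 & $\Gamma\ll0$ & intermediate & $\Gamma\gg0$\\ \hline
$\chi>1$ & 1 & 4 & 3\\
$0<\chi<1$ & 1 & 0 & 3\\
$\chi<0$ & 0 & 3 & 2
\end{tabular}
\end{center}
By compactness the same numbers hold for $\mathcal A$ itself when $Z$ is small enough. In every row the total change is four. A zero of a determinant has multiplicity at least the dimension of the kernel. So $P$ has four real zeros near $\bar k$, counted with multiplicity.

\medskip\noindent\emph{Proof of (b).} Discard the couplings with $\chi\kappa D\Delta=0$. Discard also those for which $B$ has a double zero, or vanishes at $0$, $b$ or $b-D/\kappa$. Since $B$ depends on $M_{22}$ through the term $-DM_{22}$, these form a null set.

If $C$ has a nonreal root for some real $q$, there is nothing more to prove. Otherwise Lemma 1 applies. Its case (i) is excluded by $B(b)\ne0$, so $\chi D>0$ and $B$ has two real zeros. Also $\kappa\Delta>0$, so $V>0$ for large $|\Gamma|$.

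Let $\Gamma_+$ be the zero of $B$ farthest in the direction $\varsigma$. The zero $b-D/\kappa$ of $V$ lies on the side of $b$ opposite to $\varsigma$. If both zeros of $B$ lay on that side too, $V$ would be positive between two consecutive zeros, contrary to Lemma 1(ii). Hence $\varsigma\Gamma_+>\varsigma b$. If also $\varsigma\Gamma_+>0$, then (\ref{crit}) holds with $\Gamma_*$ just short of $\Gamma_+$. The remaining case is
\[
\varsigma b<\varsigma\Gamma_+<0 .
\]
I show that a root of $C$ then collides with the decoupled mode $v^3$.

Here $V(0)>0$, so there is a real $q_0$ with $C(0,q_0)=0$ and $\partial_qC(0,q_0)\ne0$. Apply (\ref{squares}) just short of $\Gamma_+$. The numbers of positive eigenvalues of $Q$ at $\Gamma\ll0$, at that point, and at $\Gamma\gg0$ are $(1,3,2)$, $(1,0,2)$ or $(0,2,1)$, in the three ranges of $\chi$. So exactly one root of $C$ lies beyond that point in the direction $\varsigma$. It is simple, and an eigenvalue of $Q$ decreases through zero there. For $q=q_0$ this root is $\Gamma=0$.

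By the implicit function theorem, for small $\epsilon$ the family (\ref{family}) contains a point $(\Gamma_c,q_c)$ near $(0,q_0)$ where $\mathcal A_{33}=0$ and the $3\times3$ block has a null vector $v^a=k^af(z_a)$. At that point
\[
\alpha_1=\partial_\Gamma\mathcal A_{33}>0,\qquad\alpha_2=(\partial_\Gamma\mathcal A)[v]<0 .
\]
Define
\[
\Phi(z)=\sum_{c=0}^2x_c\Big\{\mu(z,z_c)\big[f(z)-f(z_c)\big]+M(z,z_c)f(z_c)\Big\}.
\]
The null vector equations say that $\Phi$ vanishes at $z_0$, $z_1$ and $z_2$.

Now switch on a small $k_3$. The matrix element of $\mathcal A$ between $v$ and the $3$-direction is $k_3\Phi(z_3)$, because $\sum_cx_c\,\mu(z_3,z_c)=0$ at the crossing. The diagonal blocks change only by $O(k_3^2)$. So, up to a nonzero factor and terms of higher order,
\[
P=\alpha_1\alpha_2(\Gamma-\Gamma_c)^2-k_3^2\,\Phi(z_3)^2 .
\]
The roots are nonreal if $\Phi(z_3)\ne0$.

Scale $f$ to have a nonzero limit as $\epsilon\to0$. Then $\epsilon^{-2}\Phi$ converges to an analytic function $\Phi_3z^3+O(z^4)$, and
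\[
\Phi(z_3)=\epsilon^2z_3(z_3^2-\epsilon^2)\,[\Phi_3+o(1)],\qquad
\Phi_3=\sum_{j\le2}M_{3j}L_j+\dots .
\]
The omitted terms, and the nonzero null vector $L$ of $Q(0,q_0)$, do not depend on the $M_{3j}$. Hence $\Phi_3=0$ only on a plane in the space of $(M_{30},M_{31},M_{32})$. This removes one more null set.

\medskip\noindent\emph{Proof of (c).} Choose $(M_{ij})_{i,j\le2}=\mathrm{diag}(\chi,\Lambda,\Lambda)$, with $\Lambda$ of sign $\varsigma$. Then $D=\kappa\Lambda$ and $B=\Lambda(\chi\Gamma^2-\kappa\Lambda)$. Condition (\ref{crit}) holds as soon as $\kappa\Lambda/\chi>b^2$. $\Box$

\section{Growth of Perturbations and the Cauchy Problem}

In a constrained theory, complex characteristics might occur only off shell, or might be carried only by data that violate the constraints. Neither happens here.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $g^\circ$ be a diagonal metric near $\eta$ with $P(dt)\neq0$. Suppose that $P$ has a nonreal root for a real spatial wave vector $k_i$. Then there is an exact homogeneous solution equal to $g^\circ$ at $t=0$, and there are constants $\alpha,c,T>0$, with the following property. For every large $\rho$, the linearized field equations have a solution $\gamma_{\mu\nu}(t)e^{i\rho k_jx^j}$ whose Cauchy data are bounded by a power of $\rho$, while}
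\[
1+\sup_{[0,t]}\big(\rho|\gamma|+|\dot\gamma|\big)\ge c\,\rho^{-1}e^{\alpha\rho t}\qquad(0\le t\le T).
\]

\noindent Thus the linearized Cauchy problem admits no estimate with a finite loss of derivatives, on any time interval.

\medskip\noindent\emph{Proof.} Take constant diagonal data, with spatial metric $h_{ij}$ and lapse read off from $g^\circ$. The momentum constraints hold by reflection symmetry. Since $\mathcal H_0$ is then an indefinite quadratic form in the momenta, the Hamiltonian constraint can be solved with small diagonal $\Pi^{ij}$. The Hessian is invertible, so the constraints determine $N^\mu$. Hamilton's equations become ordinary differential equations and yield a Bianchi I solution. If $\chi\ne0$, this solution tends to flat space with all derivatives on bounded time intervals as $g^\circ\to\eta$.

Linearize with clock fields, $\delta X=\xi$, and use the gauge $\mathcal C_\mu=\nabla^\nu\bar{\delta g}_{\mu\nu}=0$, where the bar denotes trace reversal. For the given Fourier mode put $U=(\rho\,\delta g,\,\dot{\delta g},\,\rho\xi,\,\dot\xi)$. The reduced equations take the form
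\[
\dot U=[\rho\,\mathcal B(t)+O(1)]\,U,
\]
with $\mathcal B$ block diagonal. The eigenvalues of its $\xi$ block are $ik_0$, where $k_0$ runs over the roots of $P$. So at $t=0$ one of them has positive real part.

Choose $\alpha>0$ below that real part and different from the real parts of all eigenvalues of $\mathcal B(0)$. Apply Lyapunov's theorem to the two spectral subspaces separated by $\alpha$. It gives a Hermitian matrix $\Theta$ with
\[
\Theta\,(\mathcal B(0)-\alpha)+(\mathcal B(0)-\alpha)^\dagger\,\Theta>0 .
\]
For small $T$ and large $\rho$ it follows that
\[
\frac{d}{dt}\,U^\dagger\Theta U\ge2\alpha\rho\,U^\dagger\Theta U\qquad(0\le t\le T).
\]
The form $U^\dagger\Theta U$ is positive on the growing eigenvector, whose metric components vanish.

Start from that eigenvector and correct its metric components so that $\mathcal C_\mu=\dot{\mathcal C}_\mu=0$ at $t=0$. To do so, keep $\bar{\delta g}_{ij}$ and its time derivative zero, and write $a_\mu=\bar{\delta g}_{0\mu}$ in an orthonormal frame. Using the reduced equations, the leading parts of the constraints are
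\[
\mathcal C_j=-\dot a_j,\qquad \dot{\mathcal C}_j=\rho^2|k|^2a_j,\qquad \mathcal C_0=-\dot a_0+i\rho k_ja_j,\qquad \dot{\mathcal C}_0=\rho^2|k|^2a_0+i\rho k_j\dot a_j .
\]
This triangular system is invertible, and $\xi$ enters only at lower order. The correction to $U$ is therefore $O(1/\rho)$, and $U^\dagger\Theta U$ stays bounded below by a positive constant at $t=0$. Hence $|U(t)|\ge c'e^{\alpha\rho t}$. By the Bianchi identity $\mathcal C_\mu$ obeys a homogeneous wave equation, so it vanishes for all $t$.

The combination $\gamma=\delta g-\pounds_\xi g$ now solves the original linearized equations. The gauge condition is a wave equation for $\xi$ in the metric $g$, with source $-\nabla^\nu\bar\gamma_{\mu\nu}$. Its energy estimate, together with $\delta g=\gamma+\pounds_\xi g$, gives
\[
|U(t)|\le c''\rho\Big[1+\sup_{[0,t]}\big(\rho|\gamma|+|\dot\gamma|\big)\Big].
\]
Comparing the two bounds proves the claim. $\Box$

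\medskip For $(n,l)=(1,1)$ and $(-1,0)$ the situation is the opposite. There $\mathcal A(k)$ is a fixed invertible matrix multiplied by $g^{\mu\nu}k_\mu k_\nu$ or by $\eta^{\mu\nu}k_\mu k_\nu$, respectively. In wave gauge the full nonlinear equations for $(g,X)$ thus form a diagonal system of quasilinear wave equations, and the gauge condition propagates as usual. For data near flat space, the theorem of Hughes, Kato and Marsden \cite{HKM} gives local existence, uniqueness and continuous dependence in $H^s\times H^{s-1}$ for $s>\frac72$. Hence \emph{an OP theory with six degrees of freedom and no tachyon is well-posed near flat space if and only if $(n,l)=(1,1)$ or $(-1,0)$.}

\section{Causality, Two Metrics and Remaining Questions}

The causality puzzle discussed in \cite{Pitts} concerns the position of the null cone of $g$ relative to that of $\eta$. It presupposes real characteristics, so among the tachyon-free OP theories with six modes it arises for only two. In FMS every mode travels on the cone of $g$. In the theory $(-1,0)$ the four clock modes travel exactly on the cone of $\eta$. In both, the single requirement that the cone of $g$ lie within that of $\eta$ governs all modes. In the theories obeying (\ref{crit}), the four sheets of $P=0$ must be compared with the flat cone as well.

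The kernels (\ref{OPk}) are unchanged by a constant shift of all the $z_a$, and the principal symbol depends only on the two metrics at a point. The complex roots of Theorem 1 therefore also occur arbitrarily near any pair of proportional metrics, including the de Sitter backgrounds of \cite{MV}. This does not conflict with the linear stability found there. It does show that, for most OP theories, the difficulty is not confined to long waves once the background is anisotropic. For $\chi\neq0$ the growth rate obtained from (\ref{family}) is of order $\epsilon^2$ times the wave number, so it may be unimportant below the cutoff of an effective theory.

Some questions remain open. Theorem 2 does not decide every point of its exceptional null set. I have not proved well-posedness in Sobolev spaces for the theories obeying (\ref{crit}), or for the two tachyonic OP theories. Their characteristics are real but of variable multiplicity, so lower order terms may matter. Finally, hyperbolicity does not remove the negative energy of the spin 0 mode.

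\end{document}
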